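\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\co{\colon\thinspace}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{A note on Kawauchi's rational homology ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine proved that the rational homology ball in which Kawauchi slices a strongly negative amphichiral knot does not depend on the knot. We give a short proof that needs no crossing changes and no $5$-dimensional handlebodies. A single straight-line isotopy unknots the knot equivariantly in $S^4$, and the symmetry forces every equivariant change of framing to extend across the surgery.
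\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

We work in the smooth category. A knot $K \subset S^3$ is \emph{slice in} a compact $4$-manifold $X$ with $\partial X = S^3$ if it bounds a properly embedded disk there, and it is \emph{rationally slice} if $X$ can be chosen to be a rational homology ball. The basic examples are the \emph{strongly negative amphichiral} knots, or SNACKs. These are the knots invariant under an orientation-reversing involution of $S^3$ whose fixed set consists of two points of the knot. From such an involution, Kawauchi \cite{Kawauchi} built a rational homology ball $V_K$ in which $K$ is slice.

Levine \cite{Levine} discovered that the construction always yields the same manifold. Let $r$ be a reflection of $S^2$, and put
\[
Z_0 = (S^2 \times S^2)/\tau, \qquad \tau(x,y) = (r(x), -y).
\]
The involution $\tau$ is free, preserves orientation, and acts by $-1$ on $H_2(S^2 \times S^2;\Q)$, so $Z_0$ is a rational homology sphere. In Section \ref{sec: proof}, we give a simpler proof of Levine's result:

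\begin{theorem}[{\cite[Theorem 1.1]{Levine}}] \label{thm: main}
If $K \subset S^3$ is any strongly negative amphichiral knot, then $V_K$ is diffeomorphic to $Z_0 - B^4$. In particular, $K$ is slice in $Z_0 - B^4$.
\end{theorem}

The theorem has since been used by Di Prisa, Lee, and \c{S}avk \cite{DLS}, who showed that every negative amphichiral knot is slice in a boundary sum of copies of $Z_0 - B^4$. We know of two earlier proofs. Let $X_K$ denote the $0$-trace of $K$.

\begin{itemize}
\item
Levine observes that the double of $X_K$ is a two-fold cover of $V_K \cup B^4$. Following an idea of Mazur \cite{Mazur}, he standardizes an involution on the $5$-dimensional handlebody $X_K \times [-1,1]$. To unknot the attaching circle in $S^4$, he uses the theorem of Boyle and Chen \cite[Proposition 3.12]{BoyleChen} that a SNACK can be unknotted by symmetric pairs of crossing changes, and perturbs the resulting homotopy to an isotopy. To identify the framing, he uses the classification of surgeries on a circle in $S^4$, together with the fact that the double of $X_K$ is non-equivariantly $S^2 \times S^2$.

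\item
Di Prisa and \c{S}avk \cite{DS} refine the theorem for SNACKs that also have a commuting strong inversion. They keep Levine's argument, and prove the required crossing change theorem by studying homotopy classes of arcs in a quotient $3$-manifold.
\end{itemize}

We take from Levine the plan of passing to the double cover and unknotting $K$ in $S^4$. However, we do not need the handlebody, a crossing change theorem, the classification of surgeries, or any prior identification of the double. Two observations replace them.

First, once a fixed point is placed at infinity, a SNACK is an odd map $k \co \R \to \R^3$, and
\[
k_s(t) = \bigl( (1-s)\,k(t),\ st \bigr), \qquad 0 \le s \le 1,
\]
is an isotopy through odd embeddings from $k$ to a coordinate axis of $\R^4$. Recording the parameter in an extra coordinate is a classical way to unknot; see \cite[Proposition 5.1]{Budney} for a related statement about spaces of long knots. What matters here is that this formula respects the symmetry and is smooth at infinity.

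Second, two equivariant framings of the knot in $S^4$ differ by a map $A \co S^1 \to O(3)$ with $A(\bar z) = A(z)$. Such a map extends over the disk, with the same symmetry, by making it constant on vertical chords. So the framing never has to be identified. This argument also compares the framings equivariantly, as is needed in order to pass to the quotient.

\section{Proof of Theorem \ref{thm: main}} \label{sec: proof}

Let $S^4$ be the unit sphere in $\C \times \R^3$, with coordinates $(z,y) = (z,y_1,y_2,y_3)$, and let $S^3$ be its equator $\{y_3 = 0\}$. The involution
\[
T(z,y) = (\bar z, -y)
\]
acts on both spheres, with fixed points $(\pm 1, 0)$. It also acts on subsets of $\C \times \R^3$ such as $S^1 = S^1 \times \{0\}$, $S^1 \times \R^3$, and $D^2 \times S^2$. The word \emph{equivariant} refers to these actions. Manifolds with involutions are glued using invariant collars, whose choice does not affect the result.

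We recall Kawauchi's construction, in the form given in \cite[Section 2]{Levine}. As usual, we take the symmetry of the SNACK $K$ to be $T|_{S^3}$, since every involution of $S^3$ with exactly two fixed points is conjugate to this one \cite{HirschSmale, Livesay}. Choose an equivariant tubular neighborhood $\Psi \co S^1 \times \R^2 \to S^3$ of $K$. Its framing is zero, because $T$ preserves the framing and negates linking numbers. Thus $X_K = D^4 \cup_\Psi (D^2 \times D^2)$, and $T$ acts freely on
\[
\partial X_K = \bigl( S^3 - \Psi(S^1 \times \intt D^2) \bigr) \cup_\Psi (D^2 \times S^1).
\]
Let $Z_K$ be the closed manifold obtained from $X_K$ by identifying $p$ with $T(p)$ for every $p \in \partial X_K$. Then $V_K$ is the complement in $Z_K$ of the open ball of radius $\frac12$ in $D^4$. The core of the $2$-handle, extended by a radial annulus, is a slice disk for $K$ in $V_K$.

By a \emph{tube} we mean an equivariant embedding $e \co S^1 \times \R^3 \to S^4$. Its \emph{core} is the map $z \mapsto e(z,0)$. We will use three classical facts.
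\begin{enumerate}
\item[(a)] \emph{Isotopy extension} \cite[Theorem VI.3.1]{Bredon}. An isotopy through equivariant embeddings $S^1 \to S^4$ extends to an equivariant ambient isotopy of $S^4$.

\item[(b)] \emph{Uniqueness of tubular neighborhoods} \cite[Theorems VI.2.6 and VI.3.1]{Bredon}. If tubes $e$ and $e'$ have the same core, then there are an equivariant diffeomorphism $h$ of $S^4$ and a smooth map $A \co S^1 \to O(3)$ with $h(e(z,y)) = e'(z, A(z)y)$ for $|y| \le 1$.

\item[(c)] A smooth even function of a real variable $u$ is a smooth function of $u^2$ \cite{Whitney}.
\end{enumerate}

Surgery along a tube $e$ produces the closed $4$-manifold
\[
M(e) = \bigl( S^4 - e(S^1 \times \intt D^3) \bigr) \cup_e (D^2 \times S^2).
\]
The action of $T$ on $M(e)$ is free, since the fixed points $e(\pm 1, 0)$ have been removed. Composing $e$ with an equivariant diffeomorphism of $S^4$ does not change $M(e)$ up to equivariant diffeomorphism. Thickening $\Psi$ gives the tube
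\[
e_K(z,y) = \frac{\bigl( \Psi(z,y_1,y_2),\ y_3 \bigr)}{\sqrt{1+y_3^2}}.
\]
The first lemma is the familiar description of the double of a trace as a surgery, with the involution included.

\begin{lemma} \label{lemma: cover}
The manifold $Z_K$ is diffeomorphic to $M(e_K)/T$.
\end{lemma}

\begin{proof}
Since $e_K$ preserves the sign of $y_3$, the condition $y_3 \ge 0$, imposed on both pieces of $M(e_K)$, defines a submanifold $M_+$. Its boundary $\{y_3 = 0\}$ is exactly $\partial X_K$, with the same action of $T$. As $T$ exchanges $M_+$ with the other half of $M(e_K)$, the quotient $M(e_K)/T$ is obtained from $M_+$ by identifying $p$ with $T(p)$ along the boundary.

It remains to identify $M_+$ with $X_K$ relative to the boundary. The first piece of $M_+$ is the hemisphere $S^4_+ \cong D^4$ with a groove cut out along $K$. The second is $D^2 \times S^2_+$, glued to the floor $e_K(S^1 \times S^2_+)$ of the groove. In each half-space $e_K(\{z\} \times \R^3_+)$, flatten the hemisphere $S^2_+$ onto its equatorial disk $D^2$, keeping $\R^2 - \intt D^2$ fixed. This straightens the corner of the first piece and identifies it with $D^4$. The same flattening identifies the second piece with $D^2 \times D^2$, and the gluing map becomes $\Psi$.
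\end{proof}

\begin{example} \label{ex: standard}
Let $e_0 \co S^1 \times \R^3 \to S^4$ be radial projection. This is a tube with core $z \mapsto (z,0)$. The complement of $e_0(S^1 \times \intt D^3)$ is $\{|z| \le |y|\}$, which radial projection identifies equivariantly with $D^2 \times S^2$. Hence
\[
M(e_0) = (D^2 \times S^2) \cup_{\mathrm{id}} (D^2 \times S^2) = S^2 \times S^2.
\]
Complex conjugation on both copies of $D^2$ is a reflection of their union, so $T$ acts as $\tau$. Thus $M(e_0)/T = Z_0$.
\end{example}

We now compare $e_K$ with $e_0$, beginning with their cores.

\begin{lemma} \label{lemma: unknot}
For every equivariant embedding $\psi \co S^1 \to S^3$, some equivariant diffeomorphism of $S^4$ takes $\psi(z)$ to $(z,0)$ for all $z \in S^1$.
\end{lemma}

\begin{proof}
The point $\psi(1)$ is fixed by $T$. After composing with $(z,y) \mapsto (-z,y)$ if necessary, we have $\psi(1) = (1,0)$. Stereographic projection from $1$ and from $(1,0)$ gives
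\[
S^1 = \R \cup \{\infty\}, \qquad S^4 = (\R^3 \times \R) \cup \{\infty\},
\]
with $S^3$ corresponding to $(\R^3 \times \{0\}) \cup \{\infty\}$. Both involutions become negation, and $\psi$ restricts to an odd map $k \co \R \to \R^3$. For $s \in [0,1]$, set
\[
k_s(t) = \bigl( (1-s)\,k(t),\ st \bigr), \qquad k_s(\infty) = \infty.
\]
Each $k_s$ is odd. It is an injective immersion on $\R$: for $s = 0$ this is the hypothesis, and for $s>0$ it is clear from the last coordinate.

At infinity we use the charts $u = 1/t$ and $\iota(x) = x/|x|^2$. Note that $\iota$ is an involution and that $\iota(cx) = \iota(x)/c$ for real $c \ne 0$. Since $\psi$ is an immersion, near $u=0$ we have $\iota(k(1/u)) = u\, m(u)$ with $m$ smooth and nowhere zero. Therefore $k(1/u) = \iota(m(u))/u$, and
\[
\iota\bigl( k_s(1/u) \bigr) = u \cdot \iota \bigl( (1-s)\,\iota(m(u)),\ s \bigr).
\]
The vector $\bigl( (1-s)\,\iota(m(u)),\, s \bigr)$ never vanishes. So the right side is smooth in $(s,u)$ and has nonzero $u$-derivative at $u = 0$.

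Thus $k_s$ is an isotopy through equivariant embeddings $S^1 \to S^4$. It ends at $t \mapsto (0,t)$, whatever $\psi$ is. Applying (a) to this isotopy, and to the corresponding one for $z \mapsto (z,0)$, proves the lemma.
\end{proof}

\begin{proposition} \label{prop: surgery}
The manifolds $M(e_K)$ and $M(e_0)$ are equivariantly diffeomorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: unknot} and (b), we can compose $e_K$ with an equivariant diffeomorphism of $S^4$ to obtain a tube $e$ with
\[
e(z,y) = e_0(z, A(z)y) \quad \text{for } |y| \le 1,
\]
where $A \co S^1 \to O(3)$ is smooth. The equation $e \circ T = T \circ e$ reads
\[
e_0(\bar z, -A(\bar z)y) = e_0(\bar z, -A(z)y),
\]
so $A(\bar z) = A(z)$. Hence $A(z) = B(\re z)$ for a map $B \co [-1,1] \to O(3)$. This map is smooth even at the endpoints: near $z = \pm 1$, the entries of $A$ are even functions of the coordinate $\im z$, so by (c) they are smooth functions of $(\im z)^2 = 1 - (\re z)^2$.

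It follows that
\[
g(z,y) = \bigl( z,\ B(\re z)\, y \bigr)
\]
is an equivariant diffeomorphism of $D^2 \times S^2$, and $e = e_0 \circ g$ on $S^1 \times S^2$. The tubes $e$ and $e_0$ have the same exterior. The identity on that exterior and $g$ on $D^2 \times S^2$ together give an equivariant diffeomorphism $M(e) \to M(e_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Lemma \ref{lemma: cover}, Proposition \ref{prop: surgery}, and Example \ref{ex: standard} give
\[
Z_K \cong M(e_K)/T \cong M(e_0)/T = Z_0.
\]
We may take this diffeomorphism to preserve any chosen orientations, since $(x,y) \mapsto (x,-y)$ commutes with $\tau$ and reverses orientation. Removing an open ball from each side yields $V_K \cong Z_0 - B^4$, and the slice disk for $K$ in $V_K$ is carried to one in $Z_0 - B^4$.
\end{proof}

\end{document}
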